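\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Vo{{V^{\circ}}}
\def\ii{{\mathbf{i}}}

\begin{document}
\title{Bounds on monotone switching networks for directed connectivity on arbitrary input graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a directed graph $G$ with a path from $s$ to $t$, let $m(G)$ be the size of the smallest sound monotone switching network accepting every relabeling of $G$. Potechin bounded $m(G)$ for certain acyclic graphs and asked for bounds on general acyclic graphs and on general graphs. We prove that every $G$ satisfies
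$$2^{d^2/8-O(d\sqrt{\lg n\lg\lg n})}\le m(G)\le n^{6d},$$
where $d$ is the number of rounds of contracting two-way edges and squaring needed to join $s$ to $t$. The number $d$ is within a constant factor of the reversible pebbling number. For an acyclic graph in which the distance from $s$ to $t$ is $l$, it equals $\lceil\lg l\rceil$. This characterizes the inputs on which Savitch's bound is optimal for monotone switching networks: $m(G)=n^{\Theta(\lg n)}$ if and only if $d=\Omega(\lg n)$.
\end{abstract}

\section{Introduction}\label{intro}

The $L$ versus $NL$ problem asks whether logarithmic space is enough to decide if a directed graph has a path from $s$ to $t$. Savitch \cite{savitch} showed that repeated squaring does this in space $O(\lg^2 n)$, and Reingold \cite{reingold} showed that space $O(\lg n)$ is enough when all edges go both ways.

Potechin \cite{potechin} proved that Savitch's bound is optimal for monotone switching networks, which need size $n^{\Omega(\lg n)}$. His hard inputs consist of one path and many isolated vertices, and a non-monotone algorithm handles them easily. A non-monotone lower bound would have to use other inputs, so in \cite{improved} he began to study monotone space one input graph at a time, through a measure $m(G)$. He proved lower bounds for acyclic graphs in which all neighborhoods are small. He also found a parity construction showing that some acyclic graphs are far easier than the distance $l$ from $s$ to $t$ suggests. He left open the problem of bounding $m(G)$ for general acyclic graphs, including the question of when $m(G)$ is $n^{\Theta(\lg l)}$, and the harder problem of bounding $m(G)$ for general graphs.

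In this paper we prove a lower bound on $m(G)$ with no hypothesis on $G$. The graph may be dense and may have cycles. Consider the algorithm which alternates Reingold's algorithm with a step of Savitch's algorithm, first contracting the two-way edges and then squaring the graph. If it needs $d$ rounds on $G$, it uses space $O(d\lg n)$. We show that every monotone algorithm then needs space $\Omega(d^2)$ on the relabelings of $G$, once $d$ is slightly larger than $\sqrt{\lg n}$. So if any monotone algorithm uses space $o(\lg^2 n)$ on a class of graphs closed under relabeling, then this one does too.

\subsection{Definitions}\label{definitions}
The first two definitions come from \cite{potechin,improved}. Input graphs are directed graphs on a set $V$ with distinguished vertices $s,t$. We write $\Vo=V\setminus\{s,t\}$ and $n=|\Vo|$.

\begin{definition}
A monotone switching network is an undirected multigraph $G'$ with distinguished vertices $s',t'$, in which each edge has a label $u\to v$ with $u,v\in V$ distinct.
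\begin{enumerate}
\item $G'$ accepts $G$ if some path from $s'$ to $t'$ has all of its labels in $E(G)$.
\item $G'$ is sound if every graph it accepts has a path from $s$ to $t$.
\item The size of $G'$ is its number of vertices other than $s'$ and $t'$.
\item $m(G)$ is the least size of a sound monotone switching network which accepts $\sigma(G)$ for every permutation $\sigma$ of $\Vo$.
\end{enumerate}
\end{definition}

\begin{definition}
In the reversible pebble game on $G$, the vertex $s$ always has a pebble. If $u$ has a pebble and $u\to v$ is an edge with $v\neq s$, a move may place or remove a pebble on $v$. We write $p(G)$ for the least $p$ such that $t$ can be pebbled with at most $p$ pebbles on $\Vo$ at any time.
\end{definition}

Our bounds use the following parameter, which can be computed in polynomial time.

\begin{definition}\label{rounds}
Let $G_0$ be $G$ with a loop at every vertex. We obtain $G_{i+1}$ from $G_i$ in two steps.
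\begin{enumerate}
\item Take the undirected graph of pairs which are joined in both directions in $G_i$, and contract each of its connected components to one vertex. Loops are kept.
\item Square the result, so that there is an edge from $a$ to $b$ whenever there was a walk of length two from $a$ to $b$.
\end{enumerate}
Let $\pi_i:V\to V(G_i)$ be the resulting map. For $u,v\in V$, write $u\preceq_i v$ if $\pi_i(u)\to\pi_i(v)$ is an edge of $G_i$. Define $d(G)$ to be the least $i$ such that $s\preceq_i t$.
\end{definition}

\begin{proposition}\label{basic} \
\begin{enumerate}
\item The relation $\preceq_i$ is reflexive and is contained in $\preceq_{i+1}$. Reversing all edges of $G$ reverses $\preceq_i$.
\item If $u_0\preceq_i u_1\preceq_i\cdots\preceq_i u_k$ and $k\le 2^j$, then $u_0\preceq_{i+j}u_k$.
\item $\pi_{i+1}(u)=\pi_{i+1}(v)$ if and only if there is a sequence $u=u_0,\dots,u_k=v$ such that $u_{a-1}\preceq_i u_a$ and $u_a\preceq_i u_{a-1}$ for every $a$.
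\item If $G$ is acyclic and the distance from $s$ to $t$ is $l$, then $d(G)=\lceil\lg l\rceil$.
\end{enumerate}
\end{proposition}
\begin{proof}
Every $G_i$ has all loops, so a walk of length one or two in $G_i$ becomes an edge of $G_{i+1}$. Statements 1--3 follow from this and the definition. In an acyclic graph nothing is ever contracted, which gives statement 4.
\end{proof}

\begin{definition}
For $X,Y\subseteq V$, write $X\preceq_i Y$ if $x\preceq_i y$ for some $x\in X$ and $y\in Y$. We say that $X$ and $Y$ are $i$-unrelated if neither $X\preceq_i Y$ nor $Y\preceq_i X$, and we use the same term for single vertices. Let $N_i^+(X)=\{v:X\preceq_i v\}$ and $N_i^-(X)=\{v:v\preceq_i X\}$.
\end{definition}

\begin{definition}
A cut is a vector $y\in\{0,1\}^{\Vo}$, extended by $y_s=1$ and $y_t=0$. For an edge $e=u\to v$, let $c_e(y)=y_u(1-y_v)$. We say that $e$ crosses $y$ if $c_e(y)=1$.
\end{definition}

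\subsection{Notation and conventions}
We assume that $G$ has a path from $s$ to $t$ but does not have the edge $s\to t$, so $d(G)\ge1$ and $m(G)\ge1$. Implied constants are absolute. In proofs we take $n$ larger than a suitable absolute constant, and we set
$$L=\lceil\lg n\rceil,\qquad K=L^{56}.$$
A signed measure is a real function $h$ on a finite set. We write $h[f]=\sum_y h(y)f(y)$ and $\|h\|_1=\sum_y|h(y)|$, and we call $h[1]$ the mass of $h$. For a $0/1$ vector $y$, let $|y|$ be its Hamming weight and let $y_S=\prod_{v\in S}y_v$. The numbers $h[y_S]$ are the moments of $h$, and $|S|$ is their degree.

\subsection{Technical comparison with previous work}
The main lower bound of \cite{improved} is the following.
\begin{theorem}[Potechin]\label{old}
Let $G$ be acyclic and let the distance from $s$ to $t$ be more than $2^{z-1}$. Suppose that each vertex is joined, in either direction, to at most $b\le n/(2000z^4)$ vertices by paths of length at most $2^{z-2}$. Then
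$$m(G)\ge\frac{(9bn)^{1/4}}{20|E(G)|(z+1)\sqrt{2^zz!}}\Big(\frac{n}{9b}\Big)^{z/4}.$$
\end{theorem}
Brakensiek and Potechin \cite{trees} combined such bounds with the operation of merging vertices into $s$ and $t$. They obtained nearly tight bounds for directed trees, including $m(G)\ge l^{\Omega(\lg l)}$. Other work extended the method of \cite{potechin} to further functions, to the average case, and to span programs \cite{chan,averagecase,span,lifting}. In those papers the hard instances are built for the proof. Here the instance is given to us. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every input graph $G$ with $n\ge4$, writing $d=d(G)$,
$$2^{\,d^2/8-Cd\sqrt{\lg n\lg\lg n}}\le m(G)\le n^{6d}.$$
Moreover, $d-1\le p(G)\le6d$.
\end{theorem}

\begin{corollary}\label{maincor}
For any sequence of input graphs $G$ with $n\to\infty$,
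\begin{enumerate}
\item $m(G)=n^{\Theta(\lg n)}$ if and only if $p(G)=\Omega(\lg n)$.
\item If the graphs are acyclic, then $m(G)=n^{\Theta(\lg n)}$ if and only if $l=n^{\Omega(1)}$.
\item If the graphs are acyclic and $\lg l=\omega(\sqrt{\lg n\lg\lg n})$, then $m(G)\ge l^{(1/8-o(1))\lg l}$.
\end{enumerate}
\end{corollary}

Thus for $l=n^{\Omega(1)}$, every acyclic graph has $m(G)=n^{\Theta(\lg l)}$. In Section \ref{upperbounds} we show that once $d$ exceeds a constant multiple of $\sqrt{\lg n\lg\lg n}$, neither bound in Theorem \ref{main} can be improved as a function of $n$ and $d$, apart from the constant in the exponent. For sparse acyclic graphs with small $l$, Theorem \ref{old} is stronger than Theorem \ref{main}.

As in \cite{potechin,improved}, we view the vertices of a network as functions on cuts, and as in \cite{improved} we average over a random relabeling. We look for a signed measure $g$ of mass $1$ on cuts such that, for each edge $e$, the part of $g$ on cuts crossed by $e$ has almost no correlation with a randomly relabeled bounded function. In \cite{improved} the corresponding functions are low degree modifications of the uniform distribution, and this is where small neighborhoods are needed. We proceed differently, in three steps.

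First, we use the post-selection technique from quantum information theory \cite{ckr} to replace arbitrary bounded functions by a two-parameter family of random product functions.

Second, we construct $g$ from a structure which we call a frame. A frame has $K$ large sets of vertices which can be moved independently from one side of the cut to the other, together with a much smaller boundary. On the boundary we place a signed measure which satisfies the edges of $G$ up to degree $z$. Slowly varying product functions barely detect that the edges are violated. For the others, the correlation is destroyed by the freedom we have on the large sets.

Third, we show that every graph with large $d(G)$ has a frame. We keep a region which separates $s$ from $t$. If it does not contain $K$ large unrelated sets, we shrink it by a huge factor at a cost of only $O(\lg\lg n)$ rounds. This cannot happen many times.

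\section{Lower bounds}\label{lowerbounds}
Subsections \ref{permutations} and \ref{frommeasures} reduce the lower bound to constructing one signed measure. Subsections \ref{estimates}--\ref{frames} construct it from a frame. The remaining subsections find a frame in $G$.

\subsection{Bounding permutation averages}\label{permutations}
\begin{definition}
Let $\eta\in[0,\frac12]$ and $\theta\in[-\pi,\pi]$. For each coordinate $v$ independently, let $\omega_v=-e^{\ii\theta}$ with probability $\eta$ and $\omega_v=e^{\ii\theta}$ otherwise, where $\ii=\sqrt{-1}$. Let $\chi(y)=\prod_v\omega_v^{y_v}$. For a signed measure $h$ on a cube, define
$$\|h\|_{\eta,\theta}=\big(E\,|h[\chi]|^2\big)^{1/2},\qquad\|h\|_*=\sup_{\eta,\theta}\|h\|_{\eta,\theta}.$$
We always write $\tau=\eta+|\theta|$.
\end{definition}

\begin{proposition}\label{normfacts} \
\begin{enumerate}
\item $\|h\|_{\eta,\theta}^2=\sum_{x,y}h(x)h(y)(1-2\eta)^{\mathrm{dist}(x,y)}e^{\ii\theta(|x|-|y|)}$, where $\mathrm{dist}$ is Hamming distance.
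\item A point mass has norm $1$, and $\|\cdot\|_{\eta,\theta}$ is multiplicative on products of measures on disjoint sets of coordinates.
\item If $h=\sum_a\mu(a)h_a$, then $\|h\|_{\eta,\theta}\le\|\mu\|_1\max_a\|h_a\|_{\eta,\theta}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Statements 1 and 2 follow from the independence of the $\omega_v$. Statement 3 is the triangle inequality.
\end{proof}

For a permutation $\sigma$ of $\Vo$, define the cut $\sigma y$ by $(\sigma y)_{\sigma(v)}=y_v$.

\begin{lemma}\label{average}
For every signed measure $h$ on cuts and every function $f$ from cuts to $[-1,1]$,
$$E_\sigma\Big|\sum_yh(y)f(\sigma y)\Big|\le(n+1)^{5/2}\|h\|_*.$$
\end{lemma}
\begin{proof}
We first recall the post-selection inequality of Christandl, K\"onig and Renner \cite{ckr}. Let $\rho$ be a positive semidefinite matrix of trace $1$, indexed by $\{0,1\}^n$, which commutes with all permutations of the coordinates. Then, in the positive semidefinite order,
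\begin{equation}\label{postselection}
\rho\le(n+1)^3\,E_T\big[T^{\otimes n}\big],
\end{equation}
where $T$ is a random $2\times2$ Hermitian positive semidefinite matrix of trace $1$ whose diagonal is almost surely positive.

To see this, regard the entries of $\rho^{1/2}$ as a vector $\Psi\in(\mathbb{C}^2\otimes\mathbb{C}^2)^{\otimes n}$. It is a unit vector in the symmetric subspace, so $\Psi\Psi^*$ is at most the projection onto that subspace. By Schur's lemma this projection is $\binom{n+3}{3}E_\psi[(\psi\psi^*)^{\otimes n}]$, where $\psi$ is a uniformly random unit vector in $\mathbb{C}^4$. Taking the partial trace over the second factor in each coordinate gives \eqref{postselection}.

Now fix a weight $w$. Let $h_w$ and $f_w^\sigma$ be the vectors $h(y)$ and $f(\sigma y)$ with all entries at $|y|\neq w$ set to $0$. The squared Euclidean length of $f_w^\sigma$ does not depend on $\sigma$ and is at most $\binom nw$. If it is nonzero, we apply \eqref{postselection} to the normalization of $E_\sigma[f_w^\sigma(f_w^\sigma)^{\top}]$ and obtain
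$$E_\sigma\big(h_w^{\top}f_w^\sigma\big)^2\le(n+1)^3\binom nwE_T\big[h_w^{\top}T^{\otimes n}h_w\big].$$
If $|x|=|y|=w$, then $T_{01}$ and $T_{10}$ occur equally often in the $(x,y)$ entry of $T^{\otimes n}$. This entry is therefore
$$T_{00}^{n-w}T_{11}^w\,\kappa^{\mathrm{dist}(x,y)},\qquad\text{where }\kappa=\frac{|T_{01}|}{\sqrt{T_{00}T_{11}}}\in[0,1].$$
Since $\binom nwT_{00}^{n-w}T_{11}^w\le1$, statement 1 of Proposition \ref{normfacts} gives
$$E_\sigma\big(h_w^{\top}f_w^\sigma\big)^2\le(n+1)^3\sup_\eta\|h_w\|_{\eta,0}^2.$$
Finally, $h_w(y)$ is the average over $\theta$ of $e^{-\ii\theta w}e^{\ii\theta|y|}h(y)$, so $\|h_w\|_{\eta,0}\le\|h\|_*$. Taking square roots and summing over the $n+1$ weights completes the proof.
\end{proof}

\subsection{Lower bounds from a signed measure}\label{frommeasures}
The next lemma is a form of the progress argument of \cite{potechin,improved}.
\begin{lemma}\label{progress}
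If $g$ is a signed measure of mass $1$ on cuts, then
$$2\,(m(G)+2)\,|E(G)|\,(n+1)^{5/2}\max_{e\in E(G)}\|c_eg\|_*\ge1.$$
\end{lemma}
\begin{proof}
Let $G'$ be a sound network of size $m(G)$ which accepts every $\sigma(G)$. For $v'\in V(G')$, let $f_{v'}(y)$ be $1$ if $v'$ can be reached from $s'$ using only labels which do not cross $y$, and $0$ otherwise. Then $f_{s'}=1$. The edges which do not cross $y$ contain no path from $s$ to $t$, so $f_{t'}=0$ by soundness. If an edge with label $e$ joins $v'$ and $w'$, then $f_{v'}$ and $f_{w'}$ agree on all cuts not crossed by $e$.

Given $\sigma$, take a simple path $s'=v'_0,\dots,v'_k=t'$ with labels $\sigma(e_1),\dots,\sigma(e_k)$, where each $e_j\in E(G)$. For every cut $y$,
$$1=\sum_{j=1}^kc_{e_j}(y)\big(f_{v'_{j-1}}(\sigma y)-f_{v'_j}(\sigma y)\big).$$
Multiply by $g(y)$ and sum over $y$. Each vertex of $G'$ appears at most twice, so
$$1\le2\sum_{v'\in V(G')}\ \sum_{e\in E(G)}\Big|\sum_yc_e(y)g(y)f_{v'}(\sigma y)\Big|.$$
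Now average over $\sigma$ and apply Lemma \ref{average}.
\end{proof}

\subsection{Estimating norms}\label{estimates}
When $\tau$ is small, vanishing moments make the norm small.
\begin{lemma}\label{taylor}
Let $h$ be a signed measure on $\{0,1\}^U$ such that $h[y_S]=0$ when $|S|<k$ and $|h[y_S]|\le\beta2^{|S|}$ for all $S$. If $48|U|\tau\le1$, then $\|h\|_{\eta,\theta}\le2\beta(48|U|\tau)^{k/2}$.
\end{lemma}
\begin{proof}
Let $a_v=2|\omega_v-1|$. Then $a_v\le4$ and $E[a_v]\le2(|\theta|+2\eta)\le4\tau$, so $E[a_v]$ and $E[a_v^2]$ are both at most $16\tau$. Expanding $\chi(y)=\prod_v(1+(\omega_v-1)y_v)$ gives $|h[\chi]|\le\beta\sum_{|S|\ge k}\prod_{v\in S}a_v$. Square this and take expectations. A set of size $j$ is the union of $3^j$ ordered pairs of sets, so
$$\|h\|_{\eta,\theta}^2\le\beta^2\sum_{j\ge k}\binom{|U|}{j}3^j(16\tau)^j\le\beta^2\sum_{j\ge k}\frac{(48|U|\tau)^j}{j!}\le4\beta^2(48|U|\tau)^k.\qedhere$$
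\end{proof}

When $\tau$ is large, we use a measure which has small norm and yet looks like the all-zero vector in low degree.
\begin{lemma}\label{reservoir}
For all sufficiently large integers $D$ and all integers $q\ge8D^2$, there is a signed measure $\nu$ of mass $1$ on vectors $\xi\in\{0,1\}^q$ such that
\begin{enumerate}
\item $\nu[\xi_S]=0$ whenever $1\le|S|\le D$.
\item $\|\nu\|_1\le64D^2$.
\item $\|\nu\|_{\eta,\theta}\le\frac12$ whenever $q\tau\ge D^7$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the polynomial of degree at most $D$ such that $\sum_{k=0}^q\Lambda(k)R(k)=R(0)$ for all polynomials $R$ of degree at most $D$. Define $\nu$ by spreading mass $\Lambda(k)$ evenly over the vectors of weight $k$. The average of $\xi_S$ over these vectors is $\binom k{|S|}/\binom q{|S|}$, a polynomial in $k$ of degree $|S|$. So $\nu$ has mass $1$ and statement 1 holds.

Let $A$ be the maximum of $|\Lambda|$ on the real interval $[0,q]$. We bound $A$ by a standard use of Markov's inequality for polynomials (compare \cite{ehlich}). That inequality gives $|\Lambda'|\le2D^2A/q$ on $[0,q]$. Hence $|\Lambda|\ge A/2$ on a subinterval of length $q/(4D^2)$, which contains at least $q/(8D^2)$ integers. Taking $R=\Lambda$,
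$$A\ge\Lambda(0)=\sum_k\Lambda(k)^2\ge\frac{A^2q}{32D^2}.$$
Thus $A\le32D^2/q$, which gives statement 2.

For statement 3, first suppose that $q\eta\ge2^{13}D^4$. Vectors of weights $j$ and $k$ are at distance at least $|j-k|$, so
$$\|\nu\|_{\eta,\theta}^2\le A^2\sum_{j,k}(1-2\eta)^{|j-k|}\le\frac{(q+1)A^2}{\eta}\le\frac{2^{11}D^4}{q\eta}\le\frac14.$$
Otherwise $q|\theta|\ge D^7/2$. Let $T$ be the set of coordinates with $\omega_v=-e^{\ii\theta}$, and let $a(k)$ be the average of $\prod_{v\in T}(-1)^{\xi_v}$ over the vectors of weight $k$. Then $\nu[\chi]=\sum_k\Lambda(k)a(k)e^{\ii\theta k}$. We have $|a(k)|\le1$. Turning on the coordinates in a random order shows that $|a(k+1)-a(k)|\le2|T|/q$. Also, $\Lambda$ has at most $D$ monotone pieces, so its total variation on $[0,q]$ is at most $2DA$. Partial sums of $e^{\ii\theta k}$ have absolute value at most $\pi/|\theta|$, so summation by parts gives
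$$|\nu[\chi]|\le\frac{\pi A}{|\theta|}(1+2D+2|T|).$$
Since $(E|T|^2)^{1/2}\le q\eta+1=O(D^4)$, we get $\|\nu\|_{\eta,\theta}=O(D^6/(q|\theta|))=O(1/D)$.
\end{proof}

\subsection{Satisfying the edges in low degree}\label{pseudo}
Every cut is crossed by an edge of $G$, but a signed measure can hide this from low degree polynomials. The next proof adapts the reduction argument used for acyclic graphs in \cite{improved}. The contraction step of Definition \ref{rounds} is what makes it work in the presence of cycles.

\begin{lemma}\label{reduction}
For any $X\subseteq V$ and $z\ge1$, there is a function $\phi$ from subsets of $V$ to $\{0,1\}$ such that
\begin{enumerate}
\item $\phi(\emptyset)=1$.
\item $\phi(S\cup\{v\})=\phi(S)$ whenever $|S\cup\{v\}|\le z$ and $S\cup X\preceq_0v$.
\item $\phi(S)=0$ unless $|S|\le z$ and $S\subseteq N_z^+(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le k\le z$, a position of size $k$ is a multiset of $k$ vertices of $G_{z-k}$, which we call its entries. A witness for an entry $w$ is another entry, or a vertex of $\pi_{z-k}(X)$, with an edge to $w$ in $G_{z-k}$. A step deletes an entry which has a witness and then maps the other entries into $G_{z-k+1}$. Call a position reducible if some sequence of steps empties it.

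We claim that two steps from the same position either give the same result, or give results which have a common successor. Suppose that they delete different entries $w_1$ and $w_2$. There are two cases.
\begin{enumerate}
\item If each of $w_1,w_2$ is a witness for the other, then they have the same image in $G_{z-k+1}$, so the results are equal.
\item Otherwise we may assume that $w_1$ has a witness $a$ other than the entry $w_2$. If $w_2$ is deleted first, the image of $a$ is still a witness for the image of $w_1$. Suppose that $w_1$ is deleted first. A witness for $w_2$ other than $w_1$ remains a witness. If $w_1$ was a witness for $w_2$, then the walk $a\to w_1\to w_2$ becomes an edge in $G_{z-k+1}$. So both entries can be deleted in either order, with the same result.
\end{enumerate}

It follows by induction on the size that a step from a reducible position leads to a reducible position. Indeed, suppose that the step leads to $P_1$ and that some step leads to a reducible position $P_2\neq P_1$. Their common successor is reducible by induction, and hence so is $P_1$.

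Let $\phi(S)=1$ if $|S|\le z$ and the multiset $\pi_{z-|S|}(S)$ is reducible, and let $\phi(S)=0$ otherwise. Statement 1 is clear. In statement 2 we may assume that $v\notin S$, and then one step takes the position of $S\cup\{v\}$ to the position of $S$.

For statement 3, suppose that $\phi(S)=1$, fix a sequence of steps which empties its position, and let $v\in S$. The witness used to delete $v$ either comes from $X$ or is deleted later. Following witnesses gives a chain
$$x\preceq_{j_k}v_{k-1}\preceq_{j_{k-1}}\cdots\preceq_{j_2}v_1\preceq_{j_1}v$$
with $x\in X$ and $j_1<\cdots<j_k\le z-1$. Composing from the right with Proposition \ref{basic} gives $x\preceq_{j_k+1}v$.
\end{proof}

\begin{corollary}\label{softset}
For any $X\subseteq V$ and $z\ge1$, there is a signed measure $\mu$ of mass $1$ on vectors $F\in\{0,1\}^V$ such that
\begin{enumerate}
\item On the support of $\mu$, $F$ is $1$ on $X$ and $0$ outside $N_z^+(X)$.
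\item Every moment of $\mu$ is $0$ or $1$, and $\|\mu\|_1\le(2n+5)^z$.
\item $\mu[F_u(1-F_v)F_S]=0$ whenever $u\to v\in E(G)$ and $|S\cup\{u,v\}|\le z$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $W=N_z^+(X)\setminus X$. For $T\subseteq W$, give the indicator vector of $X\cup T$ the weight $\sum_{T\subseteq S\subseteq W}(-1)^{|S\setminus T|}\phi(S)$. By M\"obius inversion, $\mu[F_S]=\phi(S)$ for all $S\subseteq W$. Also,
$$\|\mu\|_1\le\sum_{k\le z}\binom{|W|}k2^k\le(2n+5)^z.$$
For a general $S\subseteq V$ we have $\mu[F_S]=\phi(S\setminus X)$, and this equals $\phi(S)$ when $|S|\le z$. The expression in statement 3 is therefore $\phi(S\cup\{u\})-\phi(S\cup\{u,v\})=0$.
\end{proof}

\subsection{Lower bounds from frames}\label{frames}
\begin{definition}
A $(z,r,M)$-frame in $G$ consists of sets $X,Y\subseteq V$ and a partition of $N_z^+(X)\cap N_z^-(Y)$ into $K$ parts $Q_1,\dots,Q_K$ such that
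\begin{enumerate}
\item $s\in X\setminus N_z^-(Y)$ and $t\in Y\setminus N_z^+(X)$.
\item No edge of $G$ joins two different parts.
\item Each core $Q_a\cap X\cap Y$ has at least $r$ vertices.
\item The boundary $(N_z^+(X)\setminus X)\cup(N_z^-(Y)\setminus Y)$ has at most $M$ vertices.
\end{enumerate}
\end{definition}

\begin{theorem}\label{frametheorem}
If $n$ is sufficiently large and $G$ has a $(z,r,M)$-frame with $z\ge2$ and $1\le M\le r$, then
$$m(G)+2\ge n^{-5}\Big(\frac rM\Big)^{(z-1)/2}.$$
\end{theorem}
\begin{proof}
There is a path of length at most $n+1$ from $s$ to $t$ and $s\not\preceq_zt$, so $z\le L$. Hence $\varepsilon=(M/r)^{(z-1)/2}$ is at least $2^{-L^2}$. By Lemma \ref{progress}, it is enough to construct $g$ of mass $1$ with $\|c_eg\|_*\le13\varepsilon$ for every $e\in E(G)$.

\medskip\noindent\emph{Switches and reservoirs.} Let $J=5L^2$ and $D=L^3$. The sizes of the cores fall into at most $L+1$ ranges of the form $[2^kr,2^{k+1}r)$. So for some $b\ge r$, at least $D^{18}+D^8$ cores have size in $[b,2b)$. Choose $D^{18}$ of the corresponding parts and call them switches. Inside the cores of $D^8$ others, choose $J$ disjoint sets of size $q=\lceil3D^7b\rceil$ and call them reservoirs. There is room for them because $Jq\le4JD^7b\le D^8b$.

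\medskip\noindent\emph{The measure.} Take the product of the following measures.
\begin{enumerate}
\item $F\in\{0,1\}^V$ has the measure of Corollary \ref{softset} for the set $X$.
\item $B\in\{0,1\}^V$ has the measure of Corollary \ref{softset} for the set $Y$ in the reversed graph.
\item For each switch $Q_a$, $x_a$ is a uniform bit. For every other part, $x_a=0$.
\item On each reservoir, $\xi$ has the measure $\nu$ of Lemma \ref{reservoir}. Elsewhere $\xi=0$.
\end{enumerate}
On the support, $F_v=B_v=1$ is possible only when $v$ lies in one of the parts. Define
$$y_v^\circ=\begin{cases}x_a&\text{if }F_v=B_v=1\text{ and }v\in Q_a,\\F_v&\text{otherwise,}\end{cases}\qquad\qquad y=y^\circ+\xi.$$
The vector $y^\circ$ is $0$ on the reservoirs, $1$ at $s$ and $0$ at $t$, so $y^\circ$ and $y$ are cuts. Let $g^\circ$ and $g$ be the images of the product measure under $y^\circ$ and $y$. Both have mass $1$.

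The joint measure of $(F,B,x)$ has $1$-norm at most $(2n+5)^{2z}\le2^{3L^2}$. The measure of $\xi$ has $1$-norm at most $(64D^2)^J=2^{O(L^2\lg L)}$. By statement 3 of Proposition \ref{normfacts}, we may fix some of the variables at the cost of multiplying our estimate by the $1$-norm of their measure. Now fix an edge $e=u\to v$ and a pair $(\eta,\theta)$.

\medskip\noindent\emph{Case 1: $\tau\ge D^7/q$.} Fix $F$, $B$, $x$, and the values of $\xi$ on the reservoirs containing $u$ or $v$. This determines $c_e(y)$. What remains is the product of a point mass and at least $J-2$ copies of $\nu$. By Lemma \ref{reservoir},
$$\|c_eg\|_{\eta,\theta}\le2^{3L^2}(64D^2)^2\,2^{-(J-2)}\le2^{-L^2}.$$

\medskip\noindent\emph{Case 2: $1/(200Jq)\le\tau\le D^7/q$.} Here $D^{-8}\le\tau b\le\frac13$. Fix $F$, $B$, $\xi$, and the bits $x_a$ of the parts containing $u$ or $v$. Again this determines $c_e(y)$. Each remaining switch $Q_a$ writes its bit on the set $P_a=\{w\in Q_a:F_w=B_w=1\}$, and all other coordinates are constant. The set $P_a$ consists of the core and some boundary vertices, so $b\le|P_a|\le3b$. The squared norm of the factor on $P_a$ is
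$$\tfrac12\big(1+(1-2\eta)^{|P_a|}\cos(\theta|P_a|)\big).$$
We have $0\le(1-2\eta)^{|P_a|}\le1-\eta b$ and $0\le\cos(\theta|P_a|)\le1-(\theta b)^2/3$. One of $\eta$ and $|\theta|$ is at least $\tau/2$, so the squared norm is at most $1-(\tau b)^2/24\le1-D^{-16}/24$. Therefore
$$\|c_eg\|_{\eta,\theta}\le2^{O(L^2\lg L)}\big(1-D^{-16}/24\big)^{(D^{18}-2)/2}\le2^{-L^2}.$$

\medskip\noindent\emph{Case 3: $\tau\le1/(200Jq)$.} We first replace $g$ by $g^\circ$. Let $\delta$ be the point mass at $\xi=0$. All moments of $\nu^{\otimes J}-\delta$ of degree at most $D$ vanish. Once $F,B,x$ are fixed, $c_e(y)$ is a polynomial of degree at most $2$ in $\xi$ with values in $\{0,1\}$. So the moments of $c_e\cdot(\nu^{\otimes J}-\delta)$ vanish up to degree $D-2$, and all of them are at most $2^{O(L^2\lg L)}$ in absolute value. Since $48Jq\tau\le\frac14$, Lemma \ref{taylor} gives
$$\|c_e(g-g^\circ)\|_{\eta,\theta}\le2^{O(L^2\lg L)}2^{-(D-1)}\le2^{-L^2}.$$

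To bound $c_eg^\circ$, fix $x$ and let $h$ be the resulting measure. Only the boundary coordinates vary under $h$. Each $y^\circ_w$ is equal to $F_w$ or to $F_w-F_wB_w$, and all moments of $(F,B)$ are $0$ or $1$. Since $c_e(y^\circ)y^\circ_S=y^\circ_{S\cup\{u\}}-y^\circ_{S\cup\{u,v\}}$, we have $|h[y_S]|\le6\cdot2^{|S|}$.

Let $I_F=F_u(1-F_v)$ and $I_B=B_v(1-B_u)$. We claim that if $e$ crosses $y^\circ$, then $I_F=1$ or $I_B=1$. Suppose instead that both are $0$. From $y^\circ_u=1$ we get $F_u=1$, and hence $F_v=1$. Since $y^\circ_v=0$, we must have $B_v=1$ and $v\in Q_a$ for some $a$ with $x_a=0$. Then $B_u=1$, so $u$ also lies in a part. This part is $Q_a$, because no edge joins different parts. Thus $y^\circ_u=x_a=0$, a contradiction.

By the claim,
$$c_e(y^\circ)y^\circ_S=I_F\cdot c_e(y^\circ)y^\circ_S+I_B\cdot(1-I_F)c_e(y^\circ)y^\circ_S.$$
The factors multiplying $I_F$ and $I_B$ are polynomials in the variables $F_w,B_w$ with $w\in S\cup\{u,v\}$. If $|S|\le z-2$, statement 3 of Corollary \ref{softset} shows that the first term sums to $0$ over $F$ and the second sums to $0$ over $B$. Hence $h[y_S]=0$ for these $S$.

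We have $48M\tau\le M/q\le M/r\le1$, so Lemma \ref{taylor} gives $\|h\|_{\eta,\theta}\le12\varepsilon$. Averaging over $x$ and adding the bound for $g-g^\circ$, we obtain $\|c_eg\|_{\eta,\theta}\le13\varepsilon$.
\end{proof}

\subsection{Walks with few unrelated vertices}\label{walks}
We now begin the search for a frame. Nickelsen and Tantau \cite{tantau} showed that reachability is easy in graphs of bounded independence number. We need a quantitative statement of this kind for the relations $\preceq_i$. The point is that the length of the walk does not matter.

\begin{lemma}\label{collapse}
Suppose that $H\subseteq V$ does not contain $2^k$ pairwise $j$-unrelated vertices. If $x_0\preceq_jx_1\preceq_j\cdots\preceq_jx_q$ and all of these vertices are in $H$, then $x_0\preceq_{j+6k}x_q$.
\end{lemma}
\begin{proof}
Take a shortest such sequence with the given endpoints, so that $x_a\not\preceq_jx_b$ when $b\ge a+2$. Call a segment of the sequence $\lambda$-short if $x_a\preceq_\lambda x_b$ for all indices $a\le b$ in the segment. We show by induction on $k$ that a segment which is not $(j+6k)$-short contains $2^k$ pairwise $j$-unrelated vertices. The case $k=0$ is trivial.

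Let $k\ge1$ and $\lambda=j+6(k-1)$. Cut the segment greedily from the left into pieces $I_1,\dots,I_h$ and a final $\lambda$-short piece. Each $I_a$ stops at the first vertex $w_a$ at which it fails to be $\lambda$-short, and the next piece starts at $w_a$. Then each $I_a$ is $(\lambda+1)$-short and has at least two steps. By induction, it contains $2^{k-1}$ pairwise $j$-unrelated vertices. If $I_a$ and $I_{a+2}$ are $j$-unrelated for some $a$, we are done.

Otherwise, since the sequence has no forward shortcuts, $I_{a+2}\preceq_jI_a$ for all $1\le a\le h-2$. So there are $u\in I_{a+2}$ and $v\in I_a$ with
$$w_a\preceq_{\lambda+1}w_{a+1}\preceq_{\lambda+1}u\preceq_jv\preceq_{\lambda+1}w_a.$$
Thus $w_a$ and $w_{a+1}$ are related in both directions by $\preceq_{\lambda+3}$, and $w_1,\dots,w_{h-1}$ all have the same image in $G_{\lambda+4}$. We can now go from any vertex of the segment to any later vertex in at most four steps of $\preceq_{\lambda+4}$: one to the end of its piece, one within $w_1,\dots,w_{h-1}$, one to $w_h$, and one to the destination. So the segment is $(\lambda+6)$-short, a contradiction.
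\end{proof}

\subsection{Choosing landmarks}\label{landmarks}
In this subsection we fix $i$ and set
$$i'=i+\lceil\lg L\rceil,\qquad K'=128(L+1)^2K.$$
We show that a set with no $K$ large unrelated subsets has a set of landmarks which determines a cut on almost all of it, and to which Lemma \ref{collapse} applies. The first lemma uses ball growing, in the style of \cite{leighton}.

\begin{lemma}\label{extraction}
Let $U\subseteq\Vo$ and $b\ge1$. Suppose that $|U|\ge K'b/4$ and that $|N_{i'}^+(u)\cap U|\le b$ for all $u\in U$. Then $U$ contains $K$ pairwise $i$-unrelated sets of size at least $b$. The same holds with $N^-_{i'}$ in place of $N^+_{i'}$.
\end{lemma}
\begin{proof}
For $v\in U$, let $R_k(v)$ be the set of vertices of $U$ which reach $v$ by at most $k$ steps of $\preceq_i$ inside $U$. Since $|U|\le2^L$, there are $k\in\{0,\dots,L\}$ and $\beta\in\{1,2,4,\dots,2^L\}$ with
$$\beta\le|R_k(v)|\le|R_{k+1}(v)|\le4\beta.$$
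Fix a pair $(k,\beta)$ which works for at least $|U|/(L+1)^2$ vertices $v$.

Mark each vertex of $U$ independently with probability $1/(8\beta)$. Call $v$ good if $R_{k+1}(v)$ has exactly one marked vertex and that vertex lies in $R_k(v)$. We call it the center of $v$. Each $v$ for which $(k,\beta)$ works is good with probability at least $\frac18\cdot\frac12$. So for some marking there are at least $|U|/(16(L+1)^2)\ge2Kb$ good vertices.

Group the good vertices into classes by their centers. If $u\preceq_iv$ and both are good, then $R_k(u)\subseteq R_{k+1}(v)$, so they have the same center. Thus the classes are pairwise $i$-unrelated. The class with center $c$ lies in $N_{i'}^+(c)\cap U$, so it has at most $b$ elements. Merging classes greedily into sets with sizes in $[b,2b)$ gives at least $K$ sets. For the last statement, reverse the edges of $G$.
\end{proof}

The next lemma uses the container method of Kleitman and Winston \cite{kleitman}.

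\begin{lemma}\label{landmarklemma}
Let $W\subseteq\Vo$ and $r\ge1$. If $W$ does not contain $K$ pairwise $i$-unrelated sets of size at least $r$, then there is a set $H\subseteq W$ such that
\begin{enumerate}
\item $H$ does not contain $L^{61}$ pairwise $i'$-unrelated vertices.
\item For every partition $H=H_1\cup H_0$, we have $|W\setminus(N_{i'}^+(H_1)\cup N_{i'}^-(H_0))|<K'r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $U\subseteq W$ large if $|U|\ge K'r$. Call $u\in U$ central in $U$ if each of $N_{i'}^+(u)$ and $N_{i'}^-(u)$ contains more than $|U|/K'$ vertices of $U$. If $U$ is large, then at least half of its vertices are central. Otherwise one of the two conditions would fail on a quarter of $U$, and Lemma \ref{extraction}, applied to those vertices with $b=|U|/K'\ge r$, would contradict our hypothesis.

Let $T=K'L$. Starting from $W$, we can delete more than a $1/K'$ fraction of the remaining vertices at most $T$ times, because $n(1-1/K')^T<1$. We use two families of subsets of $W$.

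The family $\mathcal{A}$ consists of the large sets of the form $W\setminus(N_{i'}^+(S_1)\cup N_{i'}^-(S_0))$, where $S_0,S_1\subseteq W$ and $|S_0|+|S_1|\le T$. It has at most $(2n+1)^T$ members.

To define $\mathcal{B}$, take any set $I\subseteq W$ of pairwise $i'$-unrelated vertices. Start with $U=W$ and $S=\emptyset$. While $U$ is large, take its first central vertex $u$ in a fixed order, and do the following.
\begin{enumerate}
\item If $u\notin I$, delete $u$ from $U$.
\item If $u\in I$, add $u$ to $S$ and delete $N_{i'}^+(u)$ from $U$.
\end{enumerate}
At the end $I\subseteq S\cup U$, $|S|\le T$ and $|U|<K'r$. The final set $S$ determines the entire run. So the family $\mathcal{B}$ of all final sets $U$ has at most $(n+1)^T$ members.

Put each vertex of $W$ into $H$ independently with probability $\min\{1,8LT/(K'r)\}$. For a given member of $\mathcal{A}$, the probability that $H$ misses all of its central vertices is at most $e^{-4LT}$. For a given member of $\mathcal{B}$, the expected size of its intersection with $H$ is at most $8LT$. By the Chernoff bound, this size exceeds $48LT$ with probability at most $2^{-48LT}$. By a union bound, there is an $H$ for which none of these events occurs.

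A set of pairwise $i'$-unrelated vertices of $H$ now has at most $T+48LT<L^{61}$ elements, which proves statement 1. For statement 2, start with $U=W$. While $U$ is large, it belongs to $\mathcal{A}$, so it has a central vertex $u\in H$. Delete $N_{i'}^+(u)$ from $U$ if $u\in H_1$, and delete $N_{i'}^-(u)$ if $u\in H_0$. After at most $T$ steps, $U$ is not large, and it still contains the set in statement 2.
\end{proof}

\subsection{Shrinking the region between $s$ and $t$}\label{shrinking}
\begin{definition}
A $\lambda$-separation is a pair of sets $(A,Z)$ with $s\in A$, $t\in Z$ and $A\not\preceq_\lambda Z$. Its window is $V\setminus(A\cup Z)$.
\end{definition}
A shortest path from $A$ to $Z$ has more than $2^\lambda$ edges, so the window has at least $2^\lambda$ vertices. Let $\gamma=6\lceil61\lg L\rceil+4$.

\begin{lemma}\label{winwin}
Let $(A,Z)$ be a $\lambda$-separation with $\lambda\ge i'+\gamma$, and let $r\ge1$. Then one of the following holds.
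\begin{enumerate}
\item There are $K$ pairwise $i$-unrelated sets $V_1,\dots,V_K$ of size at least $r$, such that $A\not\preceq_iV_a$ and $V_a\not\preceq_iZ$ for all $a$.
\item There is a $(\lambda-\gamma)$-separation whose window has fewer than $K'r$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that statement 1 fails. Apply Lemma \ref{landmarklemma} to $W=V\setminus(N_i^+(A)\cup N_i^-(Z))$ to obtain $H$. Let $k=\lceil61\lg L\rceil$ and $j=\lambda-6k-2$. Since $j\ge i'$, the set $H$ does not contain $2^k$ pairwise $j$-unrelated vertices.

Let $H_1$ be the set of endpoints $x_q$ of chains $A\preceq_jx_0\preceq_j\cdots\preceq_jx_q$ with $q\geq 0$ and all $x_a\in H$. Let $H_0=H\setminus H_1$. By construction, $A\cup H_1\not\preceq_jH_0$. If such a chain had $x_q\preceq_jZ$, Lemma \ref{collapse} would give
$$A\preceq_jx_0\preceq_{j+6k}x_q\preceq_jZ,$$
and hence $A\preceq_\lambda Z$. Therefore $(A\cup H_1,Z\cup H_0)$ is a $j$-separation.

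Since $i'\le j-2=\lambda-\gamma$, statement 2 of Proposition \ref{basic} shows that
$$\big(N_{i'}^+(A\cup H_1),\ N_{i'}^-(Z\cup H_0)\big)$$
is a $(j-2)$-separation. Its window is contained in $W\setminus(N_{i'}^+(H_1)\cup N_{i'}^-(H_0))$, which has fewer than $K'r$ vertices.
\end{proof}

\subsection{Putting everything together: A frame in every graph}\label{together}
Let $\Delta=\sqrt{L\lg L}$.
\begin{theorem}\label{frameexistence}
There is an absolute constant $C_0$ such that if $n$ is sufficiently large and $d=d(G)\ge C_0\Delta$, then $G$ has a $(\lfloor d/2\rfloor,r,M)$-frame with $1\le M\le r$ and $r/M\ge2^{d/2-O(\Delta)}$.
\end{theorem}
\begin{proof}
Let $h=\lfloor L/\Delta\rfloor+1$, $i'=d-1-h\gamma$, $i=i'-\lceil\lg L\rceil$ and $z=\lfloor d/2\rfloor$. Since $\gamma=O(\lg L)$, we have $i=d-O(\Delta)$. We choose $C_0$ so that
\begin{equation}\label{room}
2^{i-z-3}\ge K'2^\Delta.
\end{equation}

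Start with the $(d-1)$-separation $(\{s\},\{t\})$. Given a separation whose window has $N$ vertices, apply Lemma \ref{winwin} with $r=N/(K'2^\Delta)$. If its second statement holds, pass to the new separation and repeat. In each of the first $h$ applications we have $\lambda\ge i'+\gamma$, and we have $r\ge1$ because $N\ge2^i$. Each repetition divides the size of the window by more than $2^\Delta$. The window is never empty and $2^{h\Delta}>n$, so in one of these applications the first statement holds. Let $A,Z,N,r$ and $V_1,\dots,V_K$ be the data at that point.

Let $X_0=A\cup V_1\cup\cdots\cup V_K$ and $Y_0=Z\cup V_1\cup\cdots\cup V_K$. Then
\begin{equation}\label{onlydiagonal}
\text{if $x\in X_0$, $y\in Y_0$ and $x\preceq_iy$, then $x$ and $y$ lie in the same set $V_a$.}
\end{equation}
Define $X_{k+1}=N_z^+(X_k)$. For $k\le2^{i-z-2}$ we have $X_k\subseteq N_{i-2}^+(X_0)$, which is disjoint from $Z$. So the layers $X_{k+1}\setminus X_k$ with $0\le k<2^{i-z-2}$ are disjoint subsets of the window. Choose $k$ so that this layer has at most $N/2^{i-z-2}$ vertices, and let $X=X_k$. Obtain $Y\supseteq Y_0$ in the same way from the reversed graph. Then $N_z^-(Y)\subseteq N_{i-2}^-(Y_0)$, which is disjoint from $A$. This gives conditions 1 and 4 of a frame, with $M=N/2^{i-z-3}\ge1$.

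Suppose that $u\in N_z^+(X)$, $v\in N_z^-(Y)$ and $u\preceq_0v$. There are $x\in X_0$ and $y\in Y_0$ with $x\preceq_{i-2}u$ and $v\preceq_{i-2}y$. Every such pair has $x\preceq_iy$, so by \eqref{onlydiagonal} it lies in a single $V_a$. Taking $u=v$ shows that the sets
$$Q_a=N_z^+(X)\cap N_z^-(Y)\cap N_{i-2}^+(V_a)\cap N_{i-2}^-(V_a)$$
partition $N_z^+(X)\cap N_z^-(Y)$. Taking $u\to v$ to be an edge gives condition 2. The core of $Q_a$ contains $V_a$, which gives condition 3. Finally,
$$\frac rM=\frac{2^{i-z-3}}{K'2^\Delta}=2^{d/2-O(\Delta)},$$
and this is at least $1$ by \eqref{room}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
If $n$ is bounded or $d<C_0\Delta$, the claimed bound is at most $1$ for a large enough $C$. Otherwise Theorems \ref{frametheorem} and \ref{frameexistence} give
$$\lg(m(G)+2)\ge\frac{\lfloor d/2\rfloor-1}{2}\Big(\frac d2-O(\Delta)\Big)-5\lg n=\frac{d^2}{8}-O(d\Delta),$$
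since $\lg n\le\Delta^2=O(d\Delta)$. As $m(G)\ge1$, the same estimate holds for $\lg m(G)$.
\end{proof}

\section{Upper bounds: Contracting and squaring with pebbles}\label{upperbounds}
\subsection{Rounds and the reversible pebble game}
For a path, $p(G)$ is known to be logarithmic in the length, with the upper bound going back to Bennett \cite{bennett} (see \cite{potechin}). We extend this to all graphs.

\begin{theorem}\label{pebbles}
$d(G)-1\le p(G)\le6d(G)$.
\end{theorem}
\begin{proof}
Let $d=d(G)$ and suppose that $p(G)\le d-2$. Take $\phi$ from Lemma \ref{reduction} with $X=\{s\}$ and $z=d-1$. During an optimal play, the set $S$ of pebbled vertices other than $s$ has size at most $z$, so $\phi(S)$ stays equal to $1$. At the end $t\in S$, so $s\preceq_{d-1}t$, a contradiction.

For the upper bound, allow several pebbles on a vertex. A move now places or removes a pebble on $v$, provided that another pebble lies on some $u\preceq_0v$. Moves can be reversed, and they remain legal when extra pebbles are present. We claim that if $u\preceq_iv$, then we can go from a pebble on $u$ to pebbles on $u$ and $v$, never touching the first pebble and using at most $5i+1$ others at any time. This is clear for $i=0$. Assume it for $i$.

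If $\pi_{i+1}(u)=\pi_{i+1}(v)$, take the sequence $u_0,\dots,u_k$ from Proposition \ref{basic}. Pebble $u_1$ from $u_0$. Then, for $a=1,\dots,k-1$, pebble $u_{a+1}$ from $u_a$ and remove the pebble on $u_a$ using $u_{a+1}\preceq_iu_a$. This uses at most $5i+2$ pebbles besides the first.

If $u\preceq_{i+1}v$, then there are vertices $w_1,\dots,w_4$ with
$$\pi_{i+1}(u)=\pi_{i+1}(w_1),\quad w_1\preceq_iw_2,\quad\pi_{i+1}(w_2)=\pi_{i+1}(w_3),\quad w_3\preceq_iw_4,\quad\pi_{i+1}(w_4)=\pi_{i+1}(v).$$
Pebble $w_1,w_2,w_3,w_4,v$ in turn, and then remove the pebbles on $w_4,w_3,w_2,w_1$. This uses at most $4+(5i+2)=5(i+1)+1$ pebbles, which proves the claim.

Apply the claim to $s\preceq_dt$ and record only which vertices are occupied. This gives a winning play of the original game with at most $5d+1\le6d$ pebbles.
\end{proof}

The pebbling network of \cite{potechin} has a vertex for each set of at most $p$ vertices of $\Vo$, a vertex $t'$ for the winning states, and an edge for each possible move. It is sound, has size at most $n^p$, and accepts every $G$ with $p(G)\le p$. Hence $m(G)\le n^{6d(G)}$, which completes the proof of Theorem \ref{main}. Corollary \ref{maincor} follows, using statement 4 of Proposition \ref{basic} and the bound $d(G)\le\lceil\lg(n+1)\rceil$.

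Solving the lower bound for $d$ shows that pebbling can replace any monotone network.
\begin{corollary}\label{universal}
Let $I$ be a set of input graphs which is closed under relabeling. If a sound monotone switching network of size $2^S$ accepts every graph in $I$, then so does the pebbling network with $O(\sqrt{S+\lg n\lg\lg n})$ pebbles.
\end{corollary}

\begin{remark}
By Reingold's theorem \cite{reingold}, $G_{i+1}$ can be computed from $G_i$ in logarithmic space. Composing these computations gives one uniform algorithm which confirms that $s$ reaches $t$ in space $O(d(G)\lg n)$. On the graphs in Corollary \ref{universal}, this is $O(\lg n\sqrt{S+\lg n\lg\lg n})$.
\end{remark}

\subsection{Tightness of the bounds}
Let $G$ consist of a path of length $2^d$ from $s$ to $t$, together with an edge from $s$ to each vertex off the path. Then $d(G)=d$, and the parity construction of \cite{improved} gives $m(G)\le n^{O(1)}2^{O(d^2)}$. So the exponent $d^2$ in Theorem \ref{main} has the right order. This example also has polynomial size networks when $d=\Theta(\sqrt{\lg n})$, while Theorem \ref{main} shows that polynomial size forces $d=O(\sqrt{\lg n\lg\lg n})$.

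The upper bound is attained by any graph once enough isolated vertices are added. For paths this was proved in \cite{potechin}.
\begin{corollary}
If $n$ is sufficiently large, at most $\sqrt n$ vertices of $\Vo$ are not isolated, and $d=d(G)\ge30$, then $m(G)=n^{\Theta(d)}$.
\end{corollary}
\begin{proof}
Let $U$ be the set of isolated vertices, and take $X=U\cup\{s\}$, $Y=U\cup\{t\}$ and $z=d-2$. Since $s\not\preceq_{d-1}t$, we have $N_z^+(X)\cap N_z^-(Y)=U$. Splitting $U$ evenly into $K$ parts gives a $(z,n/(2K),\sqrt n)$-frame. By Theorem \ref{frametheorem},
$$m(G)+2\ge n^{-5}\Big(\frac{\sqrt n}{2K}\Big)^{(d-3)/2}=n^{\Omega(d)}.\qedhere$$
\end{proof}

\section{Conclusion}\label{conclusion}
We have bounded $m(G)$ for every directed graph in terms of the reversible pebbling number, or equivalently the number of rounds of contracting and squaring. When this number is $\Omega(\lg n)$, no feature of the graph helps a monotone switching network by more than a constant factor in space. When it is $o(\lg n)$, contracting and squaring already beats Savitch's bound.

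Several questions remain. First, when $d=o(\lg n)$, the parameters $n$ and $d$ do not determine $\lg m(G)$ up to a constant factor, and we have not found a parameter which does. In particular, we have not characterized the acyclic graphs with $m(G)=n^{\Theta(\lg l)}$ when $l=n^{o(1)}$. Theorems \ref{old} and \ref{frametheorem} give two different sufficient conditions. Second, we do not know whether the factor $\lg\lg n$ in Theorem \ref{main} is needed. Finally, all of our lower bounds are monotone. The restriction on the accepted graph has been removed, but the rejected graphs are still the maximal ones given by cuts. As explained in \cite{improved}, a lower bound for networks with negations would have to go beyond these.

\begin{thebibliography}{99}

\bibitem{bennett} C. H. Bennett. Time/space trade-offs for reversible computation. SIAM J. Comput. 18, p. 766--776, 1989.

\bibitem{trees} J. Brakensiek and A. Potechin. Bounds on the size of sound monotone switching networks accepting permutation sets of directed trees. arXiv:1301.3780.

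\bibitem{chan} S. M. Chan and A. Potechin. Tight bounds for monotone switching networks via Fourier analysis. Theory of Computing 10, p. 389--419, 2014.

\bibitem{ckr} M. Christandl, R. K\"onig, and R. Renner. Post-selection technique for quantum channels with applications to quantum cryptography. Phys. Rev. Lett. 102, 020504, 2009. arXiv:0809.3019.

\bibitem{lifting} S. F. de Rezende, O. Meir, J. Nordstr\"om, T. Pitassi, R. Robere, and M. Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. FOCS 2020. arXiv:2001.02144.

\bibitem{ehlich} H. Ehlich and K. Zeller. Schwankung von Polynomen zwischen Gitterpunkten. Math. Z. 86, p. 41--44, 1964.

\bibitem{averagecase} Y. Filmus, T. Pitassi, R. Robere, and S. A. Cook. Average case lower bounds for monotone switching networks. FOCS 2013.

\bibitem{kleitman} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. Discrete Math. 41, p. 167--172, 1982.

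\bibitem{leighton} T. Leighton and S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. J. ACM 46, p. 787--832, 1999.

\bibitem{tantau} A. Nickelsen and T. Tantau. The complexity of finding paths in graphs with bounded independence number. SIAM J. Comput. 34, p. 1176--1195, 2005.

\bibitem{potechin} A. Potechin. Bounds on monotone switching networks for directed connectivity. J. ACM 64(4), 2017. arXiv:0911.0664.

\bibitem{improved} A. Potechin. Improved upper and lower bound techniques for monotone switching networks for directed connectivity. arXiv:1302.3726.

\bibitem{reingold} O. Reingold. Undirected connectivity in log-space. J. ACM 55(4), 2008.

\bibitem{span} R. Robere, T. Pitassi, B. Rossman, and S. A. Cook. Exponential lower bounds for monotone span programs. FOCS 2016.

\bibitem{savitch} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. J. Comput. System Sci. 4, p. 177--192, 1970.

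\end{thebibliography}
\end{document}
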